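\documentclass[amsmath,amssymb,prd,a4paper,onecolumn,preprint]{revtex4}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}

\begin{document}

\title{The $X_J(2900)$ peaks in a hot hadronic medium:\\ exact line shape and a test of their structure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We calculate the $D^-K^+$ invariant-mass spectrum that the $X_{J=0,1}(2900)$ states leave above the mixed-event background in heavy-ion collisions. We embed the rate equation for their abundance in a master equation for the two-meson density matrix, and solve it exactly for arbitrary time-dependent rates and gradual freeze-out. The area of the peak is fixed by decays minus formations, so it is smaller than the number of reconstructable decays. The width is governed by the \emph{difference} between the collision rate of the state and that of its two daughters. In a diluting gas, a state that collides less often than its daughters gives a peak narrower than in vacuum, while one that collides at least as often cannot. Closed formulas for a model of central Pb--Pb collisions give a narrowing of about $15$--$25\%$ for a weakly interacting compact tetraquark. A molecule that scatters like two mesons shows no narrowing and gives the smaller peak for both spins.
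\end{abstract}

\maketitle

\section{Introduction}

In 2020 the LHCb collaboration resolved an enhancement in the $D^-K^+$ spectrum of $B^+\to D^+D^-K^+$ decays into two resonances with quark content $\bar c\bar s ud$~\cite{LHCb20}:
\begin{eqnarray*}
X_0\ (0^+): && M=(2866\pm7)~{\rm MeV},\quad \Gamma=(57\pm13)~{\rm MeV},\\
X_1\ (1^-): && M=(2904\pm5)~{\rm MeV},\quad \Gamma=(110\pm12)~{\rm MeV}.
\end{eqnarray*}
The scalar has since been confirmed in the $D^0K_S^0$ mode, where the vector was not seen~\cite{LHCb25}. Compact tetraquarks~\cite{KR}, $\bar D^*K^*$ molecules~\cite{Molina,Huang} and kinematic effects~\cite{Burns} have all been proposed. Here we assume that both states are resonances.

Production in heavy-ion collisions has been suggested as a way to tell compact states from molecules~\cite{ExHIC}. Abreu~\cite{Abreu} applied this idea to the $X_J$, with a rate equation that includes decay and regeneration as in Ref.~\cite{ChoLee}. At kinetic freeze-out he found molecule-to-tetraquark ratios of about $1/4$ for $J=0$ and $2.5$ for $J=1$. Other studies indicate that abundances discriminate only weakly. The two scenarios for the $X(3872)$ differ by about a factor of two~\cite{Wu}, and the broad $G(3900)$ forgets its production mechanism~\cite{G3900}.

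These works compute the number of states present at a given time. A state that lives for $2$--$3$~fm/$c$, however, is seen only as an excess of meson pairs. The usual way to make this connection is to count the decays whose products do not rescatter~\cite{KF,Knospe,OS}. Pratt and Bauer~\cite{PB} pointed out that decays are largely balanced by formation. They obtained the spectrum from phase shifts for a sudden break-up, and left gradual emission with collisional damping for further study. Knoll~\cite{Knoll} treated gradual decoupling and showed that it erodes the traces of short-lived resonances, but his explicit two-particle formulas neglect the interaction within the pair. A recent femtoscopic calculation~\cite{Zhang} includes that interaction for a prescribed source, without absorption.

In this work we treat the pair interaction, absorption, regeneration and gradual freeze-out together. The main result is Eq.~(\ref{main}), which gives the whole spectrum and contains the freeze-out abundance of Ref.~\cite{Abreu} as a limit. It leads to a test of structure that does not depend on the normalization of the yield. The narrowing behind this test is a hadronic counterpart of the transient line narrowing known in laser spectroscopy~\cite{MSW}. To our knowledge it has not been derived before for resonances in nuclear collisions.

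Section~\ref{effects} sets up and solves the master equation and derives the general properties of the peak. Section~\ref{evolution} evaluates them for an expanding fireball, and Section~\ref{conclusions} contains our conclusions.

\section{Hadronic effects on the $D^-K^+$ spectrum}
\label{effects}

\subsection{The effective formalism}

Let $S(E)$ be the number of same-event $D^-K^+$ pairs per unit invariant mass $E$, minus the mixed-event number. We calculate the contribution of one resonance $X$. The contributions of $X_0$ and $X_1$ add, since they belong to different partial waves. We make four assumptions.
\begin{enumerate}
\item The interaction between the two observed mesons is kept to all orders. All other hadrons, including the other kaons, form a bath without memory.
\item The partial widths and the occupation of the incoming pair states are constant across the line. The thermal slope is restored in Section~\ref{slope}.
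\item Collisions of $X$ and collisions of its daughters add incoherently.
\item The medium is homogeneous. Rates are averaged over momenta and depend only on the proper time $\tau$ of the pair.
\end{enumerate}
These are the usual approximations behind a rate equation. The word ``exact'' below refers to the model that they define.

Fix the total momentum and the spin projection. Let $\Gamma_c=b\Gamma$ be the partial width into $D^-K^+$. In the rest frame of the pair we use the Friedrichs--Lee Hamiltonian~\cite{FL}
\be
H=[M+\delta M(\tau)]\,\Pi_X+\int dE\,E\,|E\rangle\langle E|
+i\sqrt{\Gamma_c}\,\big(|x{=}0\rangle\langle X|-|X\rangle\langle x{=}0|\big).
\label{H}
\ee
Here $\Pi_X=|X\rangle\langle X|$, and $\delta M$ is the in-medium mass shift relative to the pair. The coordinate $x$ is conjugate to $E$, with $\langle x|E\rangle=e^{iEx}/\sqrt{2\pi}$. The relative wave moves at unit speed from $x<0$ (incoming) to $x>0$ (outgoing).

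The point vertex is the limit of a narrow real profile, so a function that jumps at $x=0$ takes there the mean of its one-sided limits~\cite{GC}. With the other decay channels included, this gives the vacuum scattering element $1-i\Gamma_c/(E-M+i\Gamma/2)$.

With $\Pi=1-\Pi_X$, the density matrix obeys
\begin{eqnarray}
\dot\rho&=&-i[H,\rho]-\tfrac12\big\{(\Gamma-\Gamma_c+\lambda_X)\Pi_X+\lambda\Pi,\ \rho\big\}
+\lambda\int dq\,p(q)\,e^{iqx}\,\Pi\rho\Pi\,e^{-iqx}\nonumber\\
&&+\,G\,\Pi_X+\int dx\;r(x,\tau)\,|x\rangle\langle x| .
\label{master}
\end{eqnarray}
The coefficients have the following meaning.
\begin{itemize}
\item $\lambda_X(\tau)\ge0$ is the total collision rate of $X$, and $\lambda(\tau)=\lambda_D+\lambda_K\ge0$ is that of the two daughters.
\item $p(q)\ge0$ is the probability density for a collision of a daughter to shift $E$ by $q$. We allow $\int p\,dq<1$, to account for charge exchange and absorption, and write $\phi(s)=\int dq\,p(q)e^{iqs}$.
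\item $G(\tau)\ge0$ collects every gain of $X$ other than $D^-K^+\to X$. This includes $\bar D^0K^0\to X$, $\bar D^*K\to X\pi$ and the re-entry of elastically scattered states.
\item $r\ge0$ refills the continuum with uncorrelated mesons.
\end{itemize}

The mixed-event reference $\rho_0$ is the continuum solution of Eq.~(\ref{master}) with the vertex switched off. Reactions with other partners still act on it through $\lambda$ and $r$. It stays diagonal,
\[
\langle x|\rho_0|x'\rangle=f(x,\tau)\,\delta(x-x'),
\]
and we write $F(\tau)=f(0,\tau)$. At the start of the hadronic phase we take $\rho(\tau_H)=\rho_0+N_H\Pi_X$. We assume that $F$, $G$ and $\lambda$ are integrable on $[\tau_H,\infty)$. Their time dependence is otherwise arbitrary.

\subsection{The invariant-mass spectrum}

Define $N=\langle X|\rho|X\rangle$, $c(x)=\langle x|\rho|X\rangle$ and $g(x,x')=\langle x|\rho-\rho_0|x'\rangle$. The matrix elements of Eq.~(\ref{master}) are
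\begin{eqnarray}
\dot N&=&-(\Gamma-\Gamma_c+\lambda_X)N-2\sqrt{\Gamma_c}\,{\rm Re}\,c(0)+G,\label{eqN}\\
(\partial_\tau+\partial_x)c&=&\big[i(M+\delta M)-\tfrac12(\Gamma-\Gamma_c+\lambda_X+\lambda)\big]c
+\sqrt{\Gamma_c}\,\big[(N-F)\delta(x)-g(x,0)\big],\quad\label{eqc}\\
(\partial_\tau+\partial_x+\partial_{x'})g&=&-\lambda\,[1-\phi(x-x')]\,g
+\sqrt{\Gamma_c}\,\big[\delta(x)c^*(x')+c(x)\delta(x')\big].\label{eqg}
\end{eqnarray}
The sources act at the origin and the transport is towards positive $x$. Hence $c$ and $g$ vanish when an argument is negative. Integrating across the delta functions gives
\be
c(0^+)=\sqrt{\Gamma_c}\,(N-F),\qquad g(x,0^+)=\sqrt{\Gamma_c}\,c(x)\quad(x>0).
\label{jump}
\ee
The values $c(0)$ and $g(x,0)$ are one half of these. Equation~(\ref{eqN}) therefore becomes
\be
\dot N=-(\Gamma+\lambda_X)N+\Gamma_cF+G .
\label{rate}
\ee

This is the rate equation of Ref.~\cite{Abreu}, up to its small time-dilation factor. Indeed, the incoming flux is $F\,dE/2\pi$, and it forms $X$ with probability $\Gamma_c\Gamma/[(E-M)^2+\Gamma^2/4]$. So $\Gamma_cF$ is the Breit--Wigner formation rate, and $F$ is the abundance that would be in chemical equilibrium with the $D^-$ and $K^+$ mesons. Since the equations are linear, from now on $N$, $F$ and $G$ are summed over spin projections and total momenta.

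The remaining equations can be integrated along characteristics. For $x>0$ the term $g(x,0)$ restores the full width $\Gamma$ in Eq.~(\ref{eqc}). Thus, for $s>0$,
\be
c(s,\tau+s)=\sqrt{\Gamma_c}\,[N(\tau)-F(\tau)]\,
\exp\int_\tau^{\tau+s}\!d\tau'\,\big[i(M+\delta M)-\tfrac12(\Gamma+\lambda_X+\lambda)\big].
\label{csol}
\ee
By Eq.~(\ref{jump}), the element $g(x+s,x)$ starts at $x=0^+$, at time $\tau+s$, with the value $\sqrt{\Gamma_c}\,c(s,\tau+s)$. By Eq.~(\ref{eqg}) it is then damped at the rate $\lambda[1-\phi(s)]$. Introduce the optical depth, the escape probability and the net decay rate,
\be
\chi(\tau)=\int_\tau^\infty\!\lambda\,d\tau',\qquad P=e^{-\chi},\qquad j=\Gamma_c(N-F).
\ee
The total damping factor of this element is $\exp\{-[1-\phi(s)]\chi(\tau+s)\}$.

At late times $S(E)=\langle E|g|E\rangle$, so that
\[
\int dE\,e^{iEs}S(E)=\int dx\,g(x+s,x).
\]
We change the integration variable from $x$ to the emission time $\tau$, and use $\chi(\tau+s)=\chi(\tau)-\int_\tau^{\tau+s}\lambda\,d\tau'$. With $\Delta\equiv\lambda_X-\lambda$, the result is
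\be
\boxed{
\begin{aligned}
S(E)&=\frac1\pi\,{\rm Re}\int_0^\infty ds\;e^{-i(E-M)s-\Gamma s/2}\,R(s),\\
R(s)&=\int_{\tau_H}^\infty d\tau\;j(\tau)P(\tau)\,
\exp\left\{\int_\tau^{\tau+s}\!d\tau'\Big[i\,\delta M-\frac{\Delta}{2}\Big]+\phi(s)\,\chi(\tau+s)\right\}.
\end{aligned}}
\label{main}
\ee
Any solution of the rate equation can thus be converted into a spectrum. The function $R(s)$ is the Fourier transform of the measured line divided by that of the normalized vacuum Breit--Wigner line, so it is itself observable.

In the expansion of Eq.~(\ref{main}) in powers of $\phi$, the $n$th term describes pairs that collided $n$ times after emission. The terms with $n\ge1$ form a pedestal, spread over the range of $p(q)$. By the \emph{peak} we mean the term $n=0$, obtained by setting $\phi=0$.

\subsection{Area of the peak}

The area of the peak is
\be
Y=\int_{\tau_H}^\infty\! jP\,d\tau=Y_{\rm rec}-\Gamma_c\int_{\tau_H}^\infty\! FP\,d\tau,
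\qquad Y_{\rm rec}=\Gamma_c\int_{\tau_H}^\infty\! NP\,d\tau .
\label{area}
\ee
Here $Y_{\rm rec}$ is the number of reconstructable decays counted in Refs.~\cite{Knospe,OS}. The subtracted term makes the remark of Ref.~\cite{PB} quantitative. The sequence $D^-K^+\to X\to D^-K^+$ returns a pair with the invariant mass that it already had, and so creates no excess. Counting has been reported to agree with invariant-mass analyses of simulated events~\cite{ArSc}. For the peak, Eq.~(\ref{area}) shows that this requires formation to be negligible during the escape.

To go further, let the other channels drive $X$ towards the same chemical equilibrium:
\be
G=(\Gamma-\Gamma_c+\lambda_X)F .
\label{balance}
\ee
This treats the collisions of $X$ as inelastic. An elastic part would cancel from Eq.~(\ref{rate}) and from $Y$, but would remain in $\Delta$. The excess $\delta N=N-F$ now obeys $\delta\dot N=-(\Gamma+\lambda_X)\delta N-\dot F$. With $\delta N_H=\delta N(\tau_H)$, its solution is
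\be
\delta N(\tau)=\delta N_H\,U(\tau,\tau_H)-\int_{\tau_H}^\tau\! d\sigma\,\dot F(\sigma)\,U(\tau,\sigma),
\qquad U(\tau,\sigma)=e^{-\int_\sigma^\tau(\Gamma+\lambda_X)d\tau'} .
\label{dN}
\ee
Inserting this in Eq.~(\ref{area}) and exchanging the integrals gives
\be
Y=\delta N_H\,W(\tau_H)+\int_{\tau_H}^\infty\! d\sigma\,[-\dot F(\sigma)]\,W(\sigma),
\qquad W(\sigma)=\Gamma_c\int_\sigma^\infty\! d\tau\,U(\tau,\sigma)P(\tau).
\label{YW}
\ee

The production mechanism enters only through the first term. Moreover, $W$ decreases when $\lambda_X$ increases. In a diluting gas, where $\dot F\le0$, the second term is therefore a decreasing functional of $\lambda_X$. At equal $\Gamma$ and $\Gamma_c$, and apart from the initial-state term, \emph{the more strongly interacting state gives the smaller peak}. This holds for either spin and for any expansion history.

For $\lambda_X=0$ we have $j=-b\dot N$, and an integration by parts gives
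\be
Y=b\left[N_HP(\tau_H)+\int_{\tau_H}^\infty\! d\tau\,N\,\lambda P\right].
\label{sumrule}
\ee
The weights add up to one, and $\lambda P$ is the visibility function of Ref.~\cite{Knoll} for the pair. Thus $Y\le b\max N$ however broad the state is, whereas $Y_{\rm rec}$ grows in proportion to $\Gamma$ near equilibrium.

Sudden freeze-out at $\tau_F$ corresponds to $\lambda\to\infty$ for $\tau<\tau_F$, with all medium terms switched off afterwards. The peak in Eq.~(\ref{main}) is then a vacuum Breit--Wigner line of area $bN(\tau_F)$, where $N(\tau_F)$ is the quantity computed in Ref.~\cite{Abreu}.

\subsection{Shape of the peak}
\label{shape}

Suppose that $j\ge0$. By Eq.~(\ref{dN}), this holds under Eq.~(\ref{balance}) if $\dot F\le0$ and $\delta N_H\ge0$. The following statements then hold for any time dependence of the rates.
\begin{enumerate}
\item[(a)] If $\lambda_X\ge\lambda$ at all times, then $|R(s)|\le R(0)$, for any mass shift and any $p(q)$.
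\item[(b)] If in addition $\delta M=0$, and $\phi(s)$ is nonnegative and nonincreasing for $s\ge0$, then $R(s)$ is nonincreasing. This covers $\phi=0$ and centered Gaussian kicks.
\item[(c)] If $\lambda_X\le\lambda$ at all times and $\delta M=\phi=0$, then $R(s)$ is nondecreasing.
\item[(d)] If $\lambda_X=\lambda$ and $\delta M=\phi=0$, the peak is exactly the vacuum Breit--Wigner line, however large the rates are.
\end{enumerate}
To prove (a), use $|\phi(s)|\le\phi(0)$ and $\chi(\tau+s)\le\chi(\tau)$ in Eq.~(\ref{main}). The modulus of the exponential is then at most its value at $s=0$. In (b), (c) and (d) the exponent is real and is respectively nonincreasing, nondecreasing and zero as a function of $s$. Integration with the nonnegative weight $jP$ preserves these properties. So does any further sum over momenta or over regions of the fireball.

An initial deficit, $\delta N_H<0$, can make $j$ negative at early times. It cannot imitate a sizable rise of $R$. For $\lambda_X\ge\lambda$ we have $U(\tau,\tau_H)P(\tau)\le e^{-\Gamma(\tau-\tau_H)}P(\tau_H)$. The first term of Eq.~(\ref{dN}) therefore contributes to $R$, at $\phi=0$, an amount of modulus at most
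\be
b\,|\delta N_H|\,e^{-\chi(\tau_H)} .
\label{deficit}
\ee

For $\delta M=\phi=0$ we define the width of the peak from its area and height, $\Gamma_{\rm eff}=2Y/[\pi S(M)]$. This equals $\Gamma$ for a Breit--Wigner line. Equation~(\ref{main}) gives
\be
\frac{\Gamma}{\Gamma_{\rm eff}}=\frac\Gamma2\int_0^\infty\! ds\,e^{-\Gamma s/2}\,\frac{R(s)}{R(0)} .
\label{Geff}
\ee
By (b) and (c),
\be
\lambda_X\ge\lambda\ \Longrightarrow\ \Gamma_{\rm eff}\ge\Gamma,\qquad\qquad
\lambda_X\le\lambda\ \Longrightarrow\ \Gamma_{\rm eff}\le\Gamma .
\label{test}
\ee

The narrowing has a simple origin. Pairs emitted early are more likely to be lost than pairs emitted late, so the detected decay amplitude falls more slowly than $e^{-\Gamma\tau/2}$. The medium performs the time-biased selection that is imposed by hand in Ref.~\cite{MSW}. Collisions of $X$ act in the opposite direction.

Under the conditions of (b), a rise of $R(s)$ proves that $\lambda_X<\lambda$ during part of the evolution. This conclusion needs no knowledge of the charm yield, the branching fraction or the isospin.

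\section{Time evolution of the $X_J$ signal}
\label{evolution}

\subsection{Central Pb--Pb collisions}

In the fireball of Ref.~\cite{Abreu}, the volume grows by a factor $9.5$ between $\tau_H=10.2$~fm/$c$ and $\tau_F=21.5$~fm/$c$. The expansion rate $\dot V/V$ is $0.22\,c/$fm at the start and $0.18\,c/$fm at the end, with mean $39$~MeV. We therefore use an exponential expansion, continued beyond $\tau_F$:
\be
u=e^{-\kappa(\tau-\tau_F)},\qquad \lambda=\kappa u,\qquad \lambda_X=\eta\lambda,\qquad F=F_0u^\nu .
\label{fireball}
\ee
The collision rates are proportional to the density, and $\chi=u$. At $\tau_F$ the rate $\lambda$ equals the expansion rate, which is the usual freeze-out criterion. At the pion density of Ref.~\cite{Abreu}, this corresponds to $\langle\sigma v\rangle\simeq40$~mb for the two daughters together. Pure dilution gives $\nu=1$.

The structure of the state enters through $\eta$. The absorption cross sections of Ref.~\cite{Abreu}, about $0.1$~mb or less, give $\eta\simeq0$ if elastic scattering is equally weak. We take this as the compact limit. A loosely bound molecule is instead damped through its constituents~\cite{Cleven}. The impulse approximation gives $\lambda_X\simeq\lambda_{D^*}+\lambda_{K^*}$, so $\eta\gtrsim1$ if the vector mesons scatter at least as strongly as the pseudoscalars. These assignments are physical inputs and are not derived here.

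Set $\delta M=0$, $\gamma=\Gamma/\kappa$, $w=e^{-\kappa s}$ and $u_H=u(\tau_H)$. With $v=u(\tau)$, Eqs.~(\ref{main}) and (\ref{dN}) become
\begin{eqnarray}
R(s)&=&b\gamma\int_0^{u_H}\frac{dv}{v}\,\delta N(v)\,
\exp\Big\{-v\big[1-\tfrac12(1-\eta)(1-w)-w\phi(s)\big]\Big\},\label{Rv}\\
\delta N(v)&=&\delta N_H\Big(\frac v{u_H}\Big)^{\gamma}e^{-\eta(u_H-v)}
+\nu F_0\int_v^{u_H}\!du\,u^{\nu-1}\Big(\frac vu\Big)^\gamma e^{-\eta(u-v)} .\label{dNv}
\end{eqnarray}
For an initially opaque fireball, we drop the initial term and let $u_H\to\infty$. The substitution $v=uy$ allows the $u$ integral to be done:
\be
R(s)=bF_0\,\nu!\;\gamma\int_0^1\!dy\,y^{\gamma-1}
\Big\{\eta+y\big[\tfrac12(1-\eta)(1+w)-w\phi(s)\big]\Big\}^{-\nu}.
\label{opaque}
\ee
For $\eta=0$, convergence requires $\nu<\gamma$, and then
\be
R(s)=bF_0\,\nu!\,\frac{\gamma}{\gamma-\nu}\;\zeta^\nu,\qquad \zeta=\frac{2}{1+w-2w\phi(s)} .
\label{compact}
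\ee
For the peak, $R$ rises by the factor $2^\nu$, independently of $\Gamma$ and $\kappa$. The pedestal reduces this rise but does not remove it. For real $\phi$, one has $R(s)<R(\infty)$ as soon as $\phi(s)<1/2$.

The actual fireball has a finite optical depth, which matters for $\eta=0$. For $\nu=1$ and $F_H=F_0u_H$, Eq.~(\ref{dNv}) gives
\[
\delta N=\frac{F_0\,v}{\gamma-1}+kv^\gamma,\qquad
k=u_H^{-\gamma}\Big[N_H-\frac{\gamma F_H}{\gamma-1}\Big].
\]
With $I_\gamma(z)=\int_0^z t^{\gamma-1}e^{-t}dt$, we obtain
\be
R=b\gamma\left[\frac{F_0\,\zeta}{\gamma-1}\big(1-e^{-u_H/\zeta}\big)+k\,\zeta^\gamma I_\gamma(u_H/\zeta)\right].
\label{finite}
\ee
For every $\eta$, Eq.~(\ref{area}) gives $Y_{\rm rec}-Y=b\gamma F_0(1-e^{-u_H})$.

We use the rounded values $\kappa=38$~MeV, $u_H=9$ and $\nu=1$. We take $\gamma=3/2$ for $X_0$ and $\gamma=3$ for $X_1$, that is, $\Gamma=57$ and $114$~MeV. For $F_H$ we use the isoscalar statistical yields of Ref.~\cite{Abreu}, $6.9\times10^{-3}$ and $1.7\times10^{-2}$. For $N_H$ we use either these or its quark-coalescence yields.

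Table~\ref{results} follows from Eq.~(\ref{finite}) for $\eta=0$ and from Eq.~(\ref{opaque}) for $\eta=1,2$. In the latter cases, the estimate leading to Eq.~(\ref{deficit}) bounds the error of the opaque limit by $b(F_0+|\delta N_H|)e^{-9}$. This is below $0.3\%$ of $R$ for $0\le N_H\le F_H$.

\begin{table}[t]
\caption{The $D^-K^+$ peak ($\phi=0$) in the fireball of Eq.~(\ref{fireball}), obtained from the closed formulas in the text. ``Any'' means $0\le N_H\le F_H$. The intervals are bounds within the model and do not represent its uncertainty.}
\label{results}
\begin{tabular}{c c c | c c c c}
\hline\hline
State & $\eta$ & $10^3N_H$ & $10^3\,Y/b$ & $Y_{\rm rec}/Y$ & $R(\infty)/R(0)$ & $\Gamma_{\rm eff}/\Gamma$\\
\hline
$X_0$ & 0 & 6.9 (stat.) & 1.62 & 1.71 & 1.66 & 0.74--0.77\\
      & 0 & 1.3 (coal.) & 1.34 & 1.85 & 1.43 & 0.80--0.84\\
      & 1 & any         & 0.77 & 2.50 & 1.00 & 1.00\\
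      & 2 & any         & 0.57 & 3.03 & 0.80 & 1.12--1.15\\
\hline
$X_1$ & 0 & 17 (stat.)  & 2.76 & 3.05 & 1.86 & 0.78--0.81\\
      & 0 & 0.9 (coal.) & 2.63 & 3.15 & 1.62 & 0.81--0.85\\
      & 1 & any         & 1.89 & 4.00 & 1.00 & 1.00\\
      & 2 & any         & 1.54 & 4.67 & 0.76 & 1.10--1.14\\
\hline\hline
\end{tabular}
\end{table}

The last column follows from convexity. Equation~(\ref{Geff}) is an average over $s$, under which
\[
\langle w\rangle=\frac{\gamma}{\gamma+2},\qquad
\langle\zeta\rangle=\gamma\int_0^1\frac{w^{\gamma/2-1}\,dw}{1+w}.
\]
The second mean equals $1.4625$ for $\gamma=3/2$ and $1.2876$ for $\gamma=3$. For $\eta=2$, Eq.~(\ref{opaque}) is convex in $w$. For $\eta=0$, put $m=\delta N/v$, which is decreasing because $k<0$. Differentiating Eq.~(\ref{Rv}) twice and integrating by parts gives
\be
\frac{d^2R}{d\zeta^2}=-\frac{b\gamma}{\zeta^3}\left[m(u_H)\,u_H^2e^{-u_H/\zeta}-\int_0^{u_H}\!dv\,m'(v)\,v^2e^{-v/\zeta}\right].
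\ee
The bracket times $e^{u_H/\zeta}$ decreases with $\zeta$, so it suffices to check its sign at $\zeta=2$. It is positive for the statistical yields, where $m(u_H)=0$. For the coalescence yields it equals $2.4F_0$ for $X_0$ and $1.4F_0$ for $X_1$. Thus $R$ is concave on $1\le\zeta\le2$. For both $\eta=0$ and $\eta=2$, the average of $R$ then lies between the values of $R$ and of its chord at the mean point. These are the intervals in the table.

The table shows four features.
\begin{enumerate}
\item The initial yield matters little. For $\eta=0$, lowering it by a factor $5$ for $X_0$ and $19$ for $X_1$ lowers $Y$ by only $17\%$ and $5\%$.
\item Counting reconstructable decays overestimates the peak by a factor between $1.7$ and $4.7$.
\item The ratio of the molecular peak ($\eta=1$) to that of a coalesced tetraquark is $0.57$ for $X_0$ and $0.72$ for $X_1$. The enhancement of a molecular $X_1$ found in Ref.~\cite{Abreu} is reversed. That comparison let the tetraquark decay and regenerate, but took the molecule from instantaneous coalescence. Here both follow the same dynamics.
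\item The compact state is narrowed by about $15$--$25\%$, while the molecule keeps its vacuum width or is broadened.
\end{enumerate}

\subsection{Effect of the thermal distribution}
\label{slope}

Since $\Gamma$ is comparable to the temperature $T$, one may ask whether the thermal slope spoils the narrowing. We examine this for $\eta=\delta M=\phi=0$ in the opaque limit, at fixed $T$.

Let $\xi$ be the incoming $D^-K^+$ amplitude and $\xi'$ that of the other decay channels. We take them to be independent, with the common correlator
\be
K(\sigma,\sigma')=F\Big(\frac{\sigma+\sigma'}2\Big)\int\frac{d\omega}{2\pi}\,n(\omega)\,e^{-i\omega(\sigma-\sigma')} .
\ee
The case $n=1$ is the model used above. The amplitude $A$ of $X$ obeys
\[
\dot A=-(iM+\Gamma/2)A-\sqrt{\Gamma_c}\,\xi-\sqrt{\Gamma-\Gamma_c}\,\xi' .
\]
The outgoing amplitude is $\xi+\sqrt{\Gamma_c}A$. We attenuate it by $\sqrt P$ as before, and keep the refilling of the outgoing wave uncorrelated with $\xi$. Define
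\be
\alpha(\sigma)=\int_0^\infty\! dt\,e^{[i(E-M)-\Gamma/2]t}\sqrt{P(\sigma+t)},
\qquad\text{so that}\qquad \sqrt P=-\dot\alpha+\big[\tfrac12\Gamma-i(E-M)\big]\alpha .
\label{alpha}
\ee
The detected amplitude at mass $E$ is then
\[
\frac1{\sqrt{2\pi}}\int d\sigma\,e^{iE\sigma}\Big[(\sqrt P-\Gamma_c\alpha)\,\xi-\sqrt{\Gamma_c(\Gamma-\Gamma_c)}\,\alpha\,\xi'\Big].
\]
We take its mean square, subtract the value at $\Gamma_c=0$, and eliminate $\sqrt P$ with Eq.~(\ref{alpha}). This gives
\be
S(E)=\frac{\Gamma_c}{2\pi}\int d\sigma\,d\sigma'\,e^{iE(\sigma-\sigma')}K(\sigma,\sigma')\,(\partial_\sigma+\partial_{\sigma'})\big[\alpha(\sigma)\alpha^*(\sigma')\big].
\ee
An integration by parts moves the derivative onto $F$.

Now let $n=e^{-(\omega-M)/T}$, with a lower cutoff on $\omega$. For the fireball of Eq.~(\ref{fireball}), $\alpha$ is analytic in the strip $|{\rm Im}\,\sigma|<\pi/2\kappa$. Since $\kappa<\pi T$, the Fourier transform of $\alpha(\sigma)\alpha^*(\sigma')$ in $\sigma-\sigma'$ falls faster than $n$ grows, and the cutoff can be removed. The $\omega$ integral sets $\sigma-\sigma'=i/T$:
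\be
S(E)=e^{-(E-M)/T}\,\frac{\Gamma_c}{2\pi}\int d\sigma\,[-\dot F(\sigma)]\,\Big|\alpha\Big(\sigma+\frac{i}{2T}\Big)\Big|^2 .
\ee
The shift replaces $u$ by $ue^{-i\theta}$, with $\theta=\kappa/2T$. After the Boltzmann factor is divided out, the integrals that led to Eq.~(\ref{compact}) give the same formula with
\be
\zeta=\frac{2}{e^{-i\theta}+we^{i\theta}},\qquad\text{so that}\qquad \left|\frac{R(\infty)}{R(0)}\right|=(2\cos\theta)^\nu .
\ee
The correction is thus controlled by $\kappa/2T$ rather than by $\Gamma/T$. At $T=115$~MeV we have $\theta=0.165$, and for $\nu=1$ the rise of $|R|$ is reduced by only $1.4\%$.

\section{Concluding remarks}
\label{conclusions}

We have extended the description of the $X_J(2900)$ in a hadron gas from their abundance at freeze-out to the $D^-K^+$ spectrum in which they would be seen. Equation~(\ref{main}) gives this spectrum for arbitrary rates and gradual decoupling. Its area counts decays minus formations. It keeps little memory of hadronization, and it decreases as the state interacts more strongly. Its shape measures the collision rate of the state against that of its daughters, and so provides a test of structure that is independent of the normalization of the yield.

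The general results hold within the four assumptions of Section~\ref{effects}, together with the sign conditions stated there. The numbers also depend on the schematic fireball of Eq.~(\ref{fireball}). We have not included the energy dependence of the partial widths or nonresonant $\bar DK$ scattering, and we have not calculated $\eta$ from a microscopic model. Mass shifts, the pedestal and the detector resolution can hide a narrowing. A rise of $R$ would therefore be informative, while its absence would not establish a molecule.

A measurement will be demanding. The yields are of order $10^{-3}$ per event, the two lines overlap, and the present errors on the vacuum widths are comparable to the effect. Equations~(\ref{main}) and (\ref{area}) apply to other isolated resonances with two-body hadronic decays, so they can be tested first on the $K^*(892)$ and the $\Lambda(1520)$.

\end{document}
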